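\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathtools, mathrsfs}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=(\alph*)}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\sL}{\mathscr{L}}
\newcommand*{\sP}{\mathscr{P}}
\newcommand*{\defeq}{\coloneqq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cer}{Cer}

\title{The Ceresa period from a spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

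\begin{document}

\begin{abstract}
Ritter proved that the Ceresa period $\alpha(G)$ of a finite graph vanishes precisely when $G$ is of hyperelliptic type. We give a short, self-contained proof that makes no use of graph minors. Each of the two conditions turns out to be equivalent to the existence of what we call a laminar spanning tree.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth curve and its negative define homologous cycles in the Jacobian. Ceresa showed in \cite{Ceresa} that they are not algebraically equivalent when the curve is very general of genus at least $3$. In \cite{Zharkov}, Zharkov obtained a tropical counterpart for curves overlying $K_4$ by integrating over a chain that bounds the difference of the two cycles. In \cite{Ritter}, Ritter developed this obstruction into an invariant $\alpha(G)$ of an arbitrary graph, the \textit{Ceresa period}, in which the edge lengths are indeterminates.

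A graph is of \textit{hyperelliptic type} if, for some edge lengths, it has the same polarized Jacobian as a hyperelliptic tropical curve. The purpose of this paper is to give a simpler proof of the main result of \cite{Ritter}.

\begin{maintheorem}[Ritter]\label{thm:A}
Let $G$ be a graph. Then $\alpha(G) = 0$ if and only if $G$ is of hyperelliptic type.
\end{maintheorem}

The original proof follows the strategy used by Corey and Li in \cite{CL} for their Ceresa--Zharkov class. It computes the periods of $K_4$ and of the doubled triangle $L_3$, tracks the period under contraction, certain deletions and wedge sums, and shows that it vanishes for ladders. These steps are then assembled by means of Corey's forbidden minor and specialization theorems \cite[Theorems~1.1 and~4.5]{Corey}, Chan's description of the hyperelliptic locus \cite[Theorem~4.9]{Chan}, and \cite[Lemma~5.10]{CL}.

We need none of these steps or results. Call a spanning tree $T$ \textit{laminar} if, for any two edges, the sets of fundamental cycles passing through them are nested or disjoint. Every $T$ gives a representative $2\theta_T$ of $\alpha(G)$, which is zero exactly when $T$ is laminar. The difficulty is that a nonzero representative may still define the zero class. Our main observation is that \textit{every graph has a spanning tree for which this cannot happen}. Thus $\alpha(G) = 0$ if and only if $G$ has a laminar tree, and a direct argument shows that this is the same as being of hyperelliptic type. From outside the paper we use only textbook graph theory and the second homology of a free abelian group.

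Several ingredients come from earlier work. Our formula for $\theta_T$ can be obtained formally from the Ceresa class of Amini, Corey and Monin \cite[Theorem~6.4]{ACM}, as written by Shnidman and Sweeting in \cite[(7)]{SS1}; we derive it from the definition. Lemma~\ref{lem:laminar} is a form of the edge pair criterion of \cite[Proposition~3.6]{Ritter}. Comparing the coefficients of the variables outside $T$, as we do in Proposition~\ref{prop:rigid}, is an idea from \cite[Section~4.3]{Ritter}, where it serves to delete a loop or a parallel edge; see also \cite[Lemma~4.1]{SS2} for complete graphs. Lemma~\ref{lem:forest} is a variant of results of Dirac, Plummer and Oxley on minimally $2$-connected graphs and matroids (see \cite{Oxley}). Lemma~\ref{lem:torelli} is a weak form of the Torelli theorem of \cite{CV}, and its proof by means of the conorms of \cite{CS} is that of \cite[Theorem~4.2]{CKS}. Finally, building hyperelliptic curves from two copies of a tree is familiar from \cite{Chan}.

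\subsection*{Outline} Section~\ref{sec:background} collects the definitions. In Section~\ref{sec:representative}, we compute $\theta_T$ and decide when it is zero. In Section~\ref{sec:tree}, we find a tree for which $\theta_T$ detects the period. In Section~\ref{sec:hyperelliptic}, we relate laminar trees to hyperelliptic curves and prove Theorem~\ref{thm:A}.

\section{Background}\label{sec:background}

\subsection{Graphs and spanning trees}\label{sec:graphs}

Throughout, $G$ is a finite connected graph, possibly with loops and parallel edges, and each edge $e$ is oriented from $e^-$ to $e^+$. Let $H \defeq H_1(G,\ZZ)$, of rank $g$, and let $N \defeq \Hom(H,\ZZ)$. We write $b_e \in N$ for the functional that gives the coefficient of $e$ in a cycle. Since cycles have no boundary, any function $\phi$ from $V(G)$ to an abelian group satisfies
\begin{equation}\label{eq:balance}
  \sum_{e \in E(G)} b_e \otimes \big(\phi(e^+) - \phi(e^-)\big) = 0.
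\end{equation}

Given a spanning tree $T$, let $e_1,\ldots,e_g$ be the edges outside $T$, and let $\gamma_i$ be the fundamental cycle of $e_i$, oriented along $e_i$. The $\gamma_i$ form a basis of $H$, with dual basis $\epsilon_i \defeq b_{e_i}$. In this basis, $b_e$ has coordinates in $\{0,\pm1\}$ and support
\[
  S_e \defeq \{ i \mid \gamma_i \text{ passes through } e \}.
\]
We say that $T$ is \textit{laminar} if any two of the sets $S_e$ are nested or disjoint. As $S_{e_i} = \{i\}$, only the edges of $T$ need to be checked.

Being equal or lying on a common simple cycle is an equivalence relation on edges, whose classes are the \textit{blocks}. A block is a bridge, a loop, or a maximal $2$-connected subgraph; see \cite[Section~3.1]{Diestel}. We shall use the following standard fact.
\begin{enumerate}[($*$)]
\item Any two fundamental cycles in the same block are linked by a sequence of fundamental cycles in which consecutive members share an edge.
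\end{enumerate}
Indeed, otherwise the fundamental cycles of the block would fall into two nonempty families covering disjoint sets of edges. Every cycle in the block would be the sum of a cycle on the first set and a cycle on the second, so no simple cycle could meet both sets.

\subsection{Hyperelliptic type}

A length function $\ell \colon E(G) \to \RR_{>0}$ turns $G$ into a metric space $C$, a \textit{tropical curve overlying} $G$. The principally polarized Jacobian of $C$ amounts to the lattice $H$ with the quadratic form
\[
  Q(\gamma) \defeq \sum_{e \in E(G)} \ell(e)\, b_e(\gamma)^2,
\]
and an isomorphism of Jacobians amounts to an isometry of these lattices. We call $C$ \textit{hyperelliptic} if it has an isometry $\iota$ with $\iota^2 = \mathrm{id}$ such that $C/\iota$ is a tree. As in \cite{Corey,Ritter}, $C$ is of \textit{hyperelliptic type} if its Jacobian is isomorphic to that of a hyperelliptic curve, and $G$ is of \textit{hyperelliptic type} if some curve overlying it is.

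\subsection{Ceresa period}

We recall the definition from \cite[Section~2]{Ritter}. Let $R \defeq \ZZ[x_e \mid e \in E(G)]$ and $N_R \defeq R \otimes N$; exterior powers of $N_R$ are taken over $R$. Define $\pi \colon C_1(G,\ZZ) \to N_R$ by $\pi(e) \defeq x_e b_e$, and put $\Lambda \defeq \pi(H)$. Let $A_d$ be the free abelian group on the tuples $(u_0,\ldots,u_d) \in N_R^{d+1}$ taken modulo simultaneous translation by $\Lambda$. The simplicial boundary $\partial$ makes $A_\bullet$ and $N \otimes A_\bullet$ into chain complexes. Define $\Theta \colon N \otimes A_2 \to N_R^{\wedge 3}$ by
\[
  \Theta\big(n \otimes (u_0,u_1,u_2)\big) \defeq n \wedge (u_1-u_0) \wedge (u_2-u_0),
\]
and let $\sP$ be the image under $\Theta$ of the cycles in $N \otimes A_2$.

Fix a basepoint $v \in V(G)$, and for each edge $e$ take any path $\delta_e$ from $v$ to $e^-$. The \textit{Ceresa cycle} is
\[
  \Cer_v(G) \defeq \sum_{e \in E(G)} b_e \otimes \Big( \big(\pi(\delta_e),\pi(\delta_e+e)\big) + \big({-\pi(\delta_e)},-\pi(\delta_e+e)\big) \Big) \in N \otimes A_1.
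\]
The \textit{Ceresa period} $\alpha(G)$ is the class of $\Theta(\Sigma)$ in $N_R^{\wedge 3}/\sP$, where $\Sigma$ is any chain with $\partial\Sigma = \Cer_v(G)$. Proposition~\ref{prop:formula} will show that $\Sigma$ exists and that neither $v$ nor the orientations affect $\alpha(G)$.

\begin{lemma}\label{lem:periods}
The group $\sP$ is generated by the elements $2n \wedge \lambda \wedge \mu$ with $n \in N$ and $\lambda,\mu \in \Lambda$.
\end{lemma}

\begin{proof}
Before we divide by $\Lambda$, the tuples from $N_R$ form a free resolution of $\ZZ$ over $\ZZ[\Lambda]$, which contains the standard resolution by tuples from $\Lambda$. Hence $A_\bullet$ computes the group homology of $\Lambda$. For a free abelian group, $H_2(\Lambda) \cong \Lambda^{\wedge 2}$ is generated by the cycles $(0,\lambda,\lambda+\mu) - (0,\mu,\lambda+\mu)$; see \cite[Theorem~V.6.4]{Brown}. The map $\Theta$ takes the tensor product of $n$ with such a cycle to $2n \wedge \lambda \wedge \mu$. It kills boundaries because, on tuples, it is the coboundary of $n \otimes (u_0,u_1) \mapsto n \wedge u_0 \wedge u_1$.
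\end{proof}

\section{The representative attached to a spanning tree}\label{sec:representative}

\subsection{Explicit formula}

Fix a spanning tree $T$. For a vertex $y$, let $u(y) \in N_R$ be the image under $\pi$ of the path in $T$ from $v$ to $y$, and set
\begin{equation}\label{eq:theta}
  \theta_T \defeq \sum_{e \in E(G)} b_e \wedge u(e^+) \wedge u(e^-) = \sum_{i=1}^g \epsilon_i \wedge u(e_i^+) \wedge u(e_i^-).
\end{equation}
The two sums agree because $u(e^+) - u(e^-) = x_e b_e$ for $e \in T$. Note that $\theta_T$ involves only the variables $x_e$ with $e \in T$.

\begin{proposition}\label{prop:formula}
The element $\theta_T$ is independent of the basepoint and the orientations, and $2\theta_T$ represents $\alpha(G)$.
\end{proposition}

\begin{proof}
Reversing an edge leaves its term in \eqref{eq:theta} unchanged. Moving $v$ adds a constant $c$ to $u$, and so adds $\sum_e b_e \wedge (u(e^+) - u(e^-)) \wedge c$ to $\theta_T$. This is zero by \eqref{eq:balance}.

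Take each $\delta_e$ in $T$. Put $w_e \defeq u(e^-) + x_e b_e$ and $\lambda_e \defeq w_e - u(e^+) \in \Lambda$, and let
\[
  D_e \defeq (0,u(e^-),w_e) - (0,\lambda_e,w_e).
\]
Since $(\lambda_e,w_e) = (0,u(e^+))$ in $A_1$, we have
\[
  \partial D_e = (u(e^-),w_e) + (0,u(e^-)) - (0,u(e^+)) - (0,\lambda_e).
\]
Let $\bar D_e$ be obtained from $D_e$ by negating every entry, and define
\[
  \Sigma \defeq \sum_{e \in E(G)} b_e \otimes \big( D_e + \bar D_e + (0,\lambda_e,0) + (0,0,0) \big).
\]
The two degenerate triangles have total boundary $(0,\lambda_e) + (0,-\lambda_e)$, which cancels the last terms of $\partial D_e$ and $\partial \bar D_e$. The terms $(0,\pm u(e^-))$ and $(0,\pm u(e^+))$ cancel in the sum by \eqref{eq:balance}. What remains is $\partial\Sigma = \Cer_v(G)$. Finally, $\Theta$ kills the degenerate triangles, while
\[
  \Theta(b_e \otimes \bar D_e) = \Theta(b_e \otimes D_e) = b_e \wedge (u(e^-) - \lambda_e) \wedge w_e = b_e \wedge u(e^+) \wedge u(e^-).
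\]
Thus $\Theta(\Sigma) = 2\theta_T$.
\end{proof}

\subsection{Vanishing of $\theta_T$}

\begin{lemma}\label{lem:laminar}\leavevmode
\begin{enumerate}
\item For any edges $e$ and $f$, the coordinates of $b_e$ and $b_f$ on $S_e \cap S_f$ agree up to one overall sign.
\item We have $\theta_T = 0$ if and only if $T$ is laminar.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear unless $e$ and $f$ are distinct edges of $T$. In that case, $T \setminus \{e,f\}$ has three components $X$, $Y$, $Z$, where $e$ joins $Y$ to $X$ and $f$ joins $Y$ to $Z$. We are free to place $v$ in $Y$, to orient $e$ and $f$ away from $Y$, and to orient each $e_i$ that joins two different components from $Z$ to $X$, from $X$ to $Y$, or from $Z$ to $Y$. Let $p$, $q$, $r$ be the sums of the $\epsilon_i$ over these three kinds of edges, respectively. Applying \eqref{eq:balance} to the indicator functions of $X$ and $Z$ gives
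\[
  b_e = q - p, \qquad b_f = p + r.
\]
So $p$, $q$, $r$ have supports $S_e \cap S_f$, $S_e \setminus S_f$, $S_f \setminus S_e$, and (a) follows.

The vector $u(y)$ contains the term $x_e b_e$ exactly when $y \in X$, and $x_f b_f$ exactly when $y \in Z$. Hence only the edges from $Z$ to $X$ contribute to the coefficient of $x_e x_f$ in \eqref{eq:theta}, which is
\[
  p \wedge b_e \wedge b_f = p \wedge q \wedge r.
\]
As the three supports are disjoint, this vanishes if and only if one of them is empty, that is, if and only if $S_e$ and $S_f$ are nested or disjoint. No square $x_e^2$ occurs in $\theta_T$, since $b_e \wedge b_e = 0$. This proves (b).
\end{proof}

\section{A spanning tree that detects the period}\label{sec:tree}

\subsection{Splitting edges}

Call an edge $e$ \textit{splitting} if there are two simple cycles avoiding $e$ that lie in the same block of $G$ but in different blocks of $G \setminus e$.

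\begin{lemma}\label{lem:forest}
Some spanning tree of $G$ contains all the splitting edges.
\end{lemma}

\begin{proof}
We must show that no simple cycle $\gamma$ consists of splitting edges. Suppose that one does. Loops are not splitting, so after passing to the block of $\gamma$, we may assume that $G$ is $2$-connected. For each $e \in \gamma$, at least two blocks of $G \setminus e$ are not bridges. Choose $e \in \gamma$ and such a block $B$ of $G \setminus e$ so that $B$ has as few edges as possible.

Since $G$ is $2$-connected, the blocks of $G \setminus e$ form a chain from $e^-$ to $e^+$. Thus every simple cycle through $e$ crosses $B$ along a path between the same two distinct vertices. In particular, $\gamma$ contains an edge $f$ of $B$. As $B$ has no bridge, these two vertices are also joined by a path $P$ in $B \setminus f$. Every edge outside $B$ lies on a simple cycle through $e$, and we may reroute that cycle along $P$. So all edges outside $B$ lie in a single block of $G \setminus f$, and the other blocks of $G \setminus f$ are contained in $B \setminus f$. Since $f$ is splitting, one of the latter is not a bridge. This contradicts the choice of $B$.
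\end{proof}

\subsection{Comparing coefficients}

\begin{proposition}\label{prop:rigid}
Let $T$ be a spanning tree that contains all the splitting edges. If $\xi \in \sP$ involves only the variables $x_e$ with $e \in T$, then $\xi = 0$.
\end{proposition}

\begin{proof}
Abbreviate $x_i \defeq x_{e_i}$ and write
\[
  \lambda_i \defeq \pi(\gamma_i) = \sum_k [\gamma_i,\gamma_k]\,\epsilon_k, \qquad [\gamma_i,\gamma_k] \defeq \sum_{e \in E(G)} x_e\, b_e(\gamma_i)\, b_e(\gamma_k).
\]
The pairing $[\gamma_i,\gamma_k]$ is symmetric, and it is nonzero exactly when the two cycles share an edge. The variable $x_j$ occurs in $\lambda_1,\ldots,\lambda_g$ only through the term $x_j\epsilon_j$ of $\lambda_j$.

By Lemma~\ref{lem:periods}, $\xi = \sum_{i<j} n_{ij} \wedge \lambda_i \wedge \lambda_j$ for some $n_{ij} \in N$. The coefficient of $x_i x_j$ is $n_{ij} \wedge \epsilon_i \wedge \epsilon_j$. It vanishes by hypothesis, so $n_{ij} = a_{ij}\epsilon_i - a_{ji}\epsilon_j$ for some integers $a_{ij}$ and $a_{ji}$. Therefore
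\begin{equation}\label{eq:omega}
  \xi = \sum_j \omega_j \wedge \lambda_j, \qquad \omega_j \defeq \sum_i a_{ij}\, \epsilon_i \wedge \lambda_i = \sum_{i<k} (a_{ij} - a_{kj})\, [\gamma_i,\gamma_k]\, \epsilon_i \wedge \epsilon_k,
\end{equation}
where we may choose the integers $a_{jj}$ freely because $\lambda_j \wedge \lambda_j = 0$.

Fix $j$. None of $\omega_1,\ldots,\omega_g$ involves $x_1,\ldots,x_g$, so the coefficient of $x_j$ in $\xi$ is $\omega_j \wedge \epsilon_j$, and this also vanishes. By \eqref{eq:omega}, it follows that $a_{ij} = a_{kj}$ whenever $i,k \neq j$ and the cycles $\gamma_i$ and $\gamma_k$ share an edge. Now the $\gamma_i$ with $i \neq j$ are the fundamental cycles of $T$ in $G \setminus e_j$. So by ($*$), for $i \neq j$ the integer $a_{ij}$ depends only on the block of $G \setminus e_j$ that contains $\gamma_i$. Since $e_j$ is not splitting, it depends only on the block of $G$ that contains $\gamma_i$. Choose $a_{jj}$ so that this remains true for $i = j$. Cycles in different blocks have $[\gamma_i,\gamma_k] = 0$, so \eqref{eq:omega} now gives $\omega_j = 0$. As $j$ was arbitrary, $\xi = 0$.
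\end{proof}

\section{Laminar trees and hyperelliptic type}\label{sec:hyperelliptic}

\subsection{From hyperelliptic curves to laminar trees}

Write $\bar b_e$ for the image of $b_e$ in $N/2N$, and let $W(G)$ be the set of those $\bar b_e$ that are nonzero. A set of $g$ edges is the complement of a spanning tree exactly when the corresponding $\bar b_e$ form a basis of $N/2N$, and the sets $S_e$ are then the supports of the vectors $\bar b_e$ in that basis. Hence the existence of a laminar tree depends only on the subset $W(G)$ of the vector space $N/2N$.

\begin{lemma}\label{lem:torelli}
For any length function, the lattice $(H,Q)$ determines $W(G)$.
\end{lemma}

\begin{proof}
For $c \in H/2H$, let $m(c)$ be the minimum of $Q$ on the coset $c$. The edges with $\bar b_e(c) = 1$ form a subgraph in which every valence is even. Each member of $c$ has odd coefficients on these edges, so $m(c)$ is at least their total length, and an Eulerian orientation of the subgraph attains this bound. Thus
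\[
  m(c) = \frac12 \sum_{e \in E(G)} \ell(e) \big( 1 - (-1)^{\bar b_e(c)} \big).
\]
The characters of $H/2H$ are linearly independent and the lengths are positive. So $W(G)$ consists of the nonzero $\beta \in N/2N$ for which $(-1)^{\beta}$ occurs in the expansion of $m$ in characters.
\end{proof}

\begin{proposition}\label{prop:to-laminar}
If $G$ is of hyperelliptic type, then it has a laminar spanning tree.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:torelli}, we may assume that $G$ underlies a hyperelliptic curve. We may also subdivide, so that the involution $\iota$ is an automorphism of $G$ that fixes pointwise each edge it preserves. Lift the tree $G/\iota$, one edge at a time, to a subtree $t \subset G$; then $G = t \cup \iota(t)$. Every cycle of $G$ maps to zero in $G/\iota$. Hence each edge $e$ of $t$ either is fixed and has $b_e = 0$, or has a partner $\iota(e)$ outside $t$ with $\bar b_{\iota(e)} = \bar b_e$.

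Contract $t$ to a vertex $v$. This changes neither $H$ nor the functionals $b_e$ of the remaining edges, so the resulting graph $G'$ has $W(G') = W(G)$. Removing $v$ from $G'$ leaves a subgraph of $\iota(t)$, hence a forest, which we extend to a spanning tree $T'$ of $G'$. Every edge outside $T'$ is incident to $v$. With $v$ as the basepoint we have $u(v) = 0$, so \eqref{eq:theta} gives $\theta_{T'} = 0$. By Lemma~\ref{lem:laminar}, $T'$ is laminar, and so $G$ has a laminar tree as well.
\end{proof}

\subsection{From laminar trees to hyperelliptic curves}

\begin{proposition}\label{prop:from-laminar}
If $G$ has a laminar spanning tree, then every tropical curve overlying $G$ is of hyperelliptic type.
\end{proposition}

\begin{proof}
Let $\sL$ be the collection of nonempty sets $S_e$ for this tree. It contains every singleton, and its maximal members are pairwise disjoint. For each maximal member, choose an edge $e$ with that support, and orient the edges $e_i$ with $i \in S_e$ so that $b_e = \sum_{i \in S_e} \epsilon_i$. Lemma~\ref{lem:laminar}(a) then gives $b_f = \pm\sum_{i \in S_f} \epsilon_i$ for every edge $f$. Therefore
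\begin{equation}\label{eq:form}
  Q\Big( \sum_i z_i\gamma_i \Big) = \sum_{S \in \sL} \ell_S \Big( \sum_{i \in S} z_i \Big)^2,
\end{equation}
where $\ell_S > 0$ is the total length of the edges with support $S$.

Form a metric tree $t$ on the vertex set $\sL \sqcup \{o\}$ by giving each $S \in \sL$ an edge of length $\ell_S/2$ to the smallest member of $\sL$ that properly contains it, or to $o$ if there is none. The path from $o$ to the leaf $\{i\}$ uses the edge of $S$ exactly when $i \in S$. Glue two copies of $t$ at $o$ and at the leaves $\{1\},\ldots,\{g\}$. The resulting curve $C'$ is hyperelliptic, since exchanging the copies has quotient $t$.

Let $\gamma_i'$ be the cycle that runs from $o$ to $\{i\}$ in the first copy and returns in the second. These cycles form a basis of $H_1(C',\ZZ)$, and $\sum_i z_i\gamma_i'$ has coefficient $\pm\sum_{i \in S} z_i$ on both copies of the edge of $S$. By \eqref{eq:form}, $\gamma_i \mapsto \gamma_i'$ is an isometry.
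\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $G$ is of hyperelliptic type, then Proposition~\ref{prop:to-laminar} provides a laminar tree $T$. Lemma~\ref{lem:laminar} gives $\theta_T = 0$, so $\alpha(G) = 0$ by Proposition~\ref{prop:formula}.

Now assume that $\alpha(G) = 0$, and use Lemma~\ref{lem:forest} to choose a spanning tree $T$ containing all the splitting edges. By Proposition~\ref{prop:formula}, $2\theta_T \in \sP$. Since $\theta_T$ involves only the variables of $T$, Proposition~\ref{prop:rigid} forces $\theta_T = 0$. Then $T$ is laminar by Lemma~\ref{lem:laminar}, and $G$ is of hyperelliptic type by Proposition~\ref{prop:from-laminar}.
\end{proof}

\begin{remark}
The second half of the proof works equally well for a nonzero multiple of $\alpha(G)$, so a nonzero Ceresa period has infinite order. Propositions~\ref{prop:to-laminar} and~\ref{prop:from-laminar} also recover the fact that being of hyperelliptic type is independent of the edge lengths \cite[Proposition~3.3]{Corey}.
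\end{remark}

\begin{example}
The graphs $K_4$ and $L_3$ stay $2$-connected when any edge is deleted, so they have no splitting edges and any spanning tree detects the period. With suitable labels, the edges of a star in $K_4$ have supports $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, and the edges of a spanning tree of $L_3$ have supports $\{1,3,4\}$, $\{2,3,4\}$. Neither tree is laminar, so both periods are nonzero.

In general the choice of tree matters. In $L_3$ with one edge removed, the undoubled edge is splitting. The spanning trees that contain it are laminar, so the period vanishes, although $\theta_T \neq 0$ for every other spanning tree.
\end{example}

\end{document}
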